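# A short proof of uniform stability for higher-order inverse spectral problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondarenko [arXiv:2606.16718] proved that the recovery of a self-adjoint differential expression of any order $n\ge2$ from eigenvalues and weight numbers is uniformly Lipschitz stable. We give a shorter proof of this theorem, in which the main equation of the inverse problem is neither constructed nor solved. One partial fraction expansion yields a Lipschitz estimate on weak neighbourhoods of the spectral data, and compactness makes the estimate global.

## 1. Introduction

Let $n\ge2$ and $\tau_\nu\in W_2^\nu[0,1]$ for $\nu=0,\dots,n-2$. We deal with the equation

$$
y^{(n)}+\sum_{k=0}^{\lfloor n/2\rfloor-1}(\tau_{2k}y^{(k)})^{(k)}+\sum_{k=0}^{\lfloor (n-1)/2\rfloor-1}\Bigl((\tau_{2k+1}y^{(k)})^{(k+1)}+(\tau_{2k+1}y^{(k+1)})^{(k)}\Bigr)=\lambda y \tag{1.1}
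$$

on $(0,1)$. By the Leibniz rule it becomes

$$
y^{(n)}+\sum_{s=0}^{n-2}p_sy^{(s)}=\lambda y,\qquad p_s\in W_2^s[0,1]. \tag{1.2}
$$

The passage from $\tau=\{\tau_\nu\}$ to $p=\{p_s\}$ is a triangular linear isomorphism of $\prod_\nu W_2^\nu[0,1]$. For $k=1,\dots,n-1$, let $\mathcal L_k$ be the problem for (1.1) with the conditions

$$
y(0)=\dots=y^{(k-1)}(0)=0,\qquad y(1)=\dots=y^{(n-k-1)}(1)=0 .
$$

The inverse problem asks for $\tau$, given the eigenvalues and weight numbers of $\mathcal L_1,\dots,\mathcal L_{n-1}$.

For $n>2$ this problem was posed by Leibenzon [10], whose approach Yurko [13] developed into the method of spectral mappings. Local stability is treated in [13, 4], and global solvability in the self-adjoint case in [5]. For $n=2$, uniform stability is due to Savchuk and Shkalikov [12]; see also [9, 6]. For arbitrary $n$ it is the main theorem of Bondarenko's paper [2], and we know of no other proof.

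The proof in [2] rests on the main equation, a linear equation in a space of bounded sequences. The equation is first modified so that it depends continuously on the data. Its solution is then estimated together with its derivatives, the coefficients are rebuilt from regularized series, and two such reconstructions are compared. Finally, the inverse of the operator in the main equation is bounded by a limiting argument, which involves distribution coefficients and a change of the model problem. Several of these steps are carried out by analogy with [3, 4, 6].

We avoid this construction by comparing two given equations directly. The quotient of their matrices of Weyl solutions is expanded in partial fractions, whose numerators are controlled by one finite number $K$. The expansion itself gives $K\le C(1+Kd)$, where $d$ is a weak distance between the spectral data. So $K$ is bounded for small $d$, and a Lipschitz estimate in the strong norms follows. The set of data in the theorem is compact with respect to $d$, which finishes the proof.

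Several ingredients come from earlier work. The quotient is the matrix of spectral mappings of [10, 13], and Lemma 4.2 is a matrix form of the reconstruction formulas of [13, 4]. Lemma 5.2 is a variant of the small-norm argument of the local theory, and Lemma 6.1 plays the role of [3, Lemma 8]. For Sturm–Liouville operators on graphs, two operators are compared directly in [7, 8]. Compactness is used in [12, 9] and in [2, Lemma 6.1]. The new point is that smallness is needed only in the weak distance (Theorem 2.6).

Section 2 states the results, and Section 3 recalls the properties of Weyl solutions. The expansion is derived in Section 4 and estimated in Section 5. Sections 6 and 7 prove the local and the uniform theorem. Appendix A is not needed for this proof. It shows that the uniform estimate does not depend on the solvability theory.

We use the following notation.

- $\|\tau\|=\max_\nu\|\tau_\nu\|_{W_2^\nu[0,1]}$ and $J=\{(l,k):l\ge1,\ 1\le k\le n-1\}$.
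- Objects associated with $\hat\tau$ or $\tilde\tau$ carry the same accent.
- $r=r(\lambda)=1+|\lambda|^{1/n}$, and $e_1,\dots,e_n$ are the unit columns.
- $D_t=\operatorname{diag}(1,t,\dots,t^{n-1})$. For $t\ge1$ and an $n\times n$ matrix $X$, put $|X|_t=\max_i\sum_jt^{j-i}|X_{ij}|$. This is an operator norm of $D_t^{-1}XD_t$, so it is submultiplicative.
- $C$ and $c$ are positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

## 2. Main results

Let $\Lambda_k=\{\lambda_{l,k}\}_{l\ge1}$ be the spectrum of $\mathcal L_k$, that is, the zeros of its characteristic determinant. Put $\Lambda_0=\Lambda_n=\varnothing$.

**Definition 2.1.** The class $\mathbf W_{simp}$ consists of the vectors $\tau$ with $\tau_\nu\in W_2^\nu[0,1]$ for which these zeros are simple and $\Lambda_k\cap\Lambda_{k+1}=\varnothing$ for all $k$. In the subclass $\mathbf W^+_{simp}$, the functions $\mathrm i^{\,n+\nu}\tau_\nu$ are also real-valued.

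The Weyl solutions $\varphi_1,\dots,\varphi_n$ of (1.1) are determined by

$$
\varphi_k^{(j-1)}(0,\lambda)=\delta_{jk}\quad(1\le j\le k),\qquad \varphi_k^{(j-1)}(1,\lambda)=0\quad(1\le j\le n-k). \tag{2.1}
$$

The weight numbers are $\beta_{l,k}=\operatorname{Res}_{\lambda=\lambda_{l,k}}\varphi_k^{(k)}(0,\lambda)$, and $S=\{\lambda_{l,k},\beta_{l,k}\}_J$ are the spectral data of $\tau$. They are numbered according to the known asymptotics (see [13, Section 2.3] or [5, Section 2])

$$
\lambda_{l,k}=(-1)^{n-k}\bigl(a_kl+b_k+o(1)\bigr)^n,\qquad \beta_{l,k}=O(l^n), \tag{2.2}
$$

where $a_k=\pi/\sin(\pi k/n)$ and $b_k$ does not depend on $\tau$.

**Inverse Problem 2.2.** Recover $\tau\in\mathbf W_{simp}$ from $S$.

For two sequences $S$ and $\hat S$, put

$$
z_l=\sum_{k=1}^{n-1}\bigl(|\lambda_{l,k}-\hat\lambda_{l,k}|+l^{-1}|\beta_{l,k}-\hat\beta_{l,k}|\bigr),\qquad
Z(S,\hat S)=\Bigl(\sum_{l\ge1}z_l^2\Bigr)^{1/2},\qquad d(S,\hat S)=\sum_{l\ge1}\frac{z_l}{l}.
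$$

The Cauchy–Schwarz inequality gives $d\le2Z$.

**Definition 2.3.** Fix $\Omega,\delta>0$ and a model vector $\tau^\circ\in\mathbf W^+_{simp}$ with spectral data $S^\circ$. The set $\mathcal S^+_{\Omega,\delta}$ consists of all complex sequences $S$ such that $Z(S,S^\circ)\le\Omega$ and, for all indices,

$$
\lambda_{l,k}=(-1)^n\overline{\lambda_{l,n-k}},\qquad \beta_{l,k}=(-1)^n\overline{\beta_{l,n-k}}, \tag{2.3}
$$

$$
|\beta_{l,k}|\ge\delta,\qquad |\lambda_{l,k}-\lambda_{s,j}|\ge\delta\quad\text{if }(s,j)\ne(l,k),\ |j-k|\le1, \tag{2.4}
$$

$$
(-1)^{q+1}\beta_{l,q}\ge\delta\quad\text{if }n=2q,\qquad (-1)^{q+1}\operatorname{Re}\lambda_{l,q}\ge\delta\quad\text{if }n=2q+1. \tag{2.5}
$$

This is the set of [2, Definition 2.6]. The stability theorem of [2] concerns the solutions supplied by the following result.

**Proposition 2.4** ([5], as formulated in [2, Proposition 2.5]). *Each $S\in\mathcal S^+_{\Omega,\delta}$ is the sequence of spectral data of exactly one $\tau\in\mathbf W^+_{simp}$.*

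**Theorem 2.5** ([2, Theorem 2.7]). *There is a constant $C$, depending only on $\Omega$, $\delta$ and the model vector, with the following property. For any $S,\hat S\in\mathcal S^+_{\Omega,\delta}$, the corresponding solutions of Inverse Problem 2.2 satisfy*

$$
\|\tau_\nu-\hat\tau_\nu\|_{W_2^\nu[0,1]}\le C\,Z(S,\hat S),\qquad \nu=0,\dots,n-2. \tag{2.6}
$$

We deduce it from a local statement, in which the coefficients may be complex.

**Theorem 2.6.** *Let $\tilde\tau\in\mathbf W_{simp}$ and $\Omega>0$. There are $\varepsilon>0$ and $C$, depending only on $\tilde\tau$ and $\Omega$, such that (2.6) holds for all $\tau,\hat\tau$ in*

$$
\mathbf U_\varepsilon=\{\tau\in\mathbf W_{simp}:\ d(S,\tilde S)\le\varepsilon,\ Z(S,\tilde S)\le\Omega\}.
$$

**Remark 2.7.** Proposition 2.4 is presupposed by the statement of Theorem 2.5 and contains no estimate. We use it once, in Section 7. As noted in [2], the paper [5] is written for the classes $W_2^{\nu-1}$. For this reason, Appendix A also proves (2.6) for any two vectors with data in $\mathcal S^+_{\Omega,\delta}$ without using Proposition 2.4.

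## 3. Weyl solutions

The facts in this section are classical (see [13, Chapter 2]). Write (1.2) as the system

$$
Y'=A(x,\lambda)Y,\qquad A=\lambda E+\sum_{j=1}^{n-1}\bigl(e_je_{j+1}^T-p_{j-1}e_ne_j^T\bigr),\qquad E=e_ne_1^T. \tag{3.1}
$$

The matrix $\Phi=[\varphi_k^{(j-1)}]_{j,k=1}^n$ solves (3.1). Since $\operatorname{tr}A=0$, conditions (2.1) give $\det\Phi=1$. Let $\Phi_k$ be the $k$-th **column** of $\Phi$, and let $\Psi_k$ be the $k$-th **row** of $\Psi=\Phi^{-1}$.

**Lemma 3.1.** *Let $\tau\in\mathbf W_{simp}$. The only singularities of $\Phi_k$ and of $\Psi_{k+1}$ are simple poles in $\Lambda_k$, and*

$$
\operatorname{Res}_{\lambda_{l,k}}\Phi_k=\beta_{l,k}\Phi_{k+1}(x,\lambda_{l,k}),\qquad
\operatorname{Res}_{\lambda_{l,k}}\Psi_{k+1}=-\beta_{l,k}\Psi_k(x,\lambda_{l,k}).
$$

*Proof.* By Cramer's rule, $\varphi_k$ has at most simple poles, and they lie in $\Lambda_k$. At $\lambda=\lambda_{l,k}$, the solution $\operatorname{Res}\varphi_k-\beta_{l,k}\varphi_{k+1}$ satisfies the boundary conditions of $\mathcal L_{k+1}$ (zero initial conditions if $k=n-1$). Hence it vanishes.

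Now fix $\lambda_0$, and let $N=\sum\beta_{l,k}e_{k+1}e_k^T$, summed over the pairs with $\lambda_{l,k}=\lambda_0$. No two consecutive values of $k$ occur, so $N^2=0$. By the first part, $\Phi\,(I-N/(\lambda-\lambda_0))$ is analytic at $\lambda_0$. Its determinant is $1$, so its inverse $(I+N/(\lambda-\lambda_0))\Psi$ is analytic too. Read row by row, this is the claim about $\Psi$. ∎

Let $\lambda=\rho^n$. In each closed sector $\pi(s-1)/n\le\arg\rho\le\pi s/n$, order the $n$-th roots of unity so that $\operatorname{Re}\rho\omega_1\le\dots\le\operatorname{Re}\rho\omega_n$. On the boundary ray where $(-1)^{n-k}\rho^n>0$ we have $\operatorname{Re}\rho\omega_k=\operatorname{Re}\rho\omega_{k+1}$. Put $V=[\omega_k^{j-1}]_{j,k=1}^n$ and $\mathcal E=\operatorname{diag}(e^{\rho\omega_kx})$.

**Proposition 3.2** (Birkhoff; see [11, §4]). *In each closed sector, for large $|\rho|$, system (3.1) has a fundamental matrix $Y=D_\rho\,(V+O(\rho^{-1}))\,\mathcal E$, where the remainder is uniform in $x\in[0,1]$.*

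**Lemma 3.3.** *Fix $\tau,\hat\tau\in\mathbf W_{simp}$ and define $\Theta$ by $\Phi=D_\rho\Theta D_\rho^{-1}\mathcal E$. Let $\rho\to\infty$ while its distance from all $n$-th roots of the eigenvalues stays bounded below. Then, uniformly in $x$,*

$$
\Theta^{\pm1}=O(1),\qquad \Theta-\hat\Theta=O(\rho^{-1}).
$$

*Proof.* Expanding $\Phi_k$ in the columns of $Y$, we can write

$$
\Theta_{jk}=\sum_{a\le k}c_ae^{\rho(\omega_a-\omega_k)x}\bigl(\omega_a^{j-1}+O(\rho^{-1})\bigr)+\sum_{a>k}c_ae^{\rho(\omega_a-\omega_k)(x-1)}\bigl(\omega_a^{j-1}+O(\rho^{-1})\bigr).
$$

All the exponentials have modulus at most $1$. Conditions (2.1) become $(B_k(\rho)+O(\rho^{-1}))[c_a]_{a=1}^n=e_k$, where the matrix $B_k$ is bounded and independent of $\tau$.

No three roots of unity are collinear, so $\operatorname{Re}\rho(\omega_b-\omega_a)\ge c|\rho|$ for $b\ge a+2$. For $k<n$, Laplace's expansion along the first $k$ rows therefore gives

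$$
\det B_k=c'+c''e^{\rho(\omega_k-\omega_{k+1})}+o(1),
$$

where $c'$ and $c''$ are, up to sign, nonzero products of Vandermonde determinants. The roots of the eigenvalues $\lambda_{l,k}$ are asymptotic to the zeros of this binomial, which is how (2.2) arises. Hence $\det B_k$ is bounded away from zero in our region. The same holds for $B_n=V$.

Thus $[c_a]=B_k^{-1}e_k+O(\rho^{-1})$, which gives the estimates for $\Theta$ and $\Theta-\hat\Theta$. The estimate for $\Theta^{-1}$ follows from $\det\Theta=1$. ∎

## 4. Spectral mappings

In Sections 4–6 we fix $\tilde\tau\in\mathbf W_{simp}$ and $\Omega>0$. Constants depend only on them unless stated otherwise.

By (2.2) and Definition 2.1,

$$
r(\tilde\lambda_{l,k})\asymp l,\qquad |\tilde\lambda_{l,k}-\tilde\lambda_{s,j}|\ge c\,l^{n-1}\quad\text{if }(s,j)\ne(l,k),\ |j-k|\le1. \tag{4.1}
$$

Consider the discs $|\lambda-\tilde\lambda_{l,k}|<3\varkappa l^{n-1}$, where $0<\varkappa\le1$. Let $G$ be the complement of their union, and let $O_{l,k}$ be the component of the union that contains $\tilde\lambda_{l,k}$.

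We fix $\varkappa$ so small that no component contains two discs whose second indices differ by at most $1$. To see that this is possible, take a shortest chain of overlapping discs joining such a pair. It has at most $n$ members, because there are only $n-1$ second indices. The radii of its members are comparable, because $r\asymp l$ on the disc with index $(l,k)$. For small $\varkappa$ this contradicts (4.1).

Thus $O_{l,k}$ has diameter $O(l^{n-1})$, its boundary lies in $G$, and $r\asymp l$ on it.

Let $\tau,\hat\tau\in\mathbf U_\varkappa$, and let $z_l$, $Z$, $d$ refer to the pair $S,\hat S$. Both $\lambda_{l,k}$ and $\hat\lambda_{l,k}$ lie within $\varkappa l\le\varkappa l^{n-1}$ of $\tilde\lambda_{l,k}$. Introduce the $n\times n$ matrices

$$
P=\Phi\hat\Psi=\sum_{k=1}^n\Phi_k\hat\Psi_k,\qquad H_k=\Phi_{k+1}\hat\Psi_k,\qquad \tilde H_k=\tilde\Phi_{k+1}\tilde\Psi_k .
$$

By Lemma 3.1, $H_k$ is analytic on $\overline O_{l,k}$. In the notation of Lemma 3.3,

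$$
D_\rho^{-1}PD_\rho=\Theta\hat\Theta^{-1},\qquad D_\rho^{-1}H_kD_\rho=\rho^{-1}e^{\rho(\omega_{k+1}-\omega_k)x}\,\Theta e_{k+1}e_k^T\hat\Theta^{-1}.
$$

The first formula shows that $|P-I|_r\to0$ as $\lambda\to\infty$ in $G$. The exponential in the second is bounded on $\partial O_{l,k}$, since there $\rho$ is at a bounded distance from a ray where $(-1)^{n-k}\rho^n>0$. By the maximum principle,

$$
K:=\sup\bigl\{\,l\,|H_k(x,\mu)|_l:\ x\in[0,1],\ (l,k)\in J,\ \mu\in\overline O_{l,k}\bigr\}<\infty. \tag{4.2}
$$

So far $K$ depends on $\tau$ and $\hat\tau$ in an unknown way. The case $\tau=\hat\tau=\tilde\tau$ gives $l|\tilde H_k|_l\le C$ on $\overline O_{l,k}$.

For a function $h(\mu)$, write

$$
\langle h\rangle_{l,k}=\beta_{l,k}h(\lambda_{l,k})-\hat\beta_{l,k}h(\hat\lambda_{l,k}).
$$

Since $|\hat\beta_{l,k}|\le Cl^n$, on the circle $\mu=\mu_{l,k}(\theta)=\tilde\lambda_{l,k}+2\varkappa l^{n-1}e^{\mathrm i\theta}$ we have

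$$
\left|\frac{\beta_{l,k}}{\mu-\lambda_{l,k}}-\frac{\hat\beta_{l,k}}{\mu-\hat\lambda_{l,k}}\right|\le\frac{lz_l}{\varkappa l^{n-1}}+\frac{Cl^nz_l}{(\varkappa l^{n-1})^2}\le Cl^{2-n}z_l .
$$

For $h$ analytic on and inside this circle, Cauchy's formula therefore gives

$$
\langle h\rangle_{l,k}=\int_0^{2\pi}c_{l,k}(\theta)\,l\,h(\mu_{l,k}(\theta))\,d\theta,\qquad |c_{l,k}(\theta)|\le Cz_l, \tag{4.3}
$$

with $c_{l,k}$ independent of $h$. Define

$$
R(x,\lambda)=\sum_J\Bigl\langle\frac{H_k(x,\mu)}{\lambda-\mu}\Bigr\rangle_{l,k},\qquad T(x)=\sum_J\langle H_k(x,\mu)\rangle_{l,k}.
$$

Only the entries $T_{ij}$ with $i\le j$ will be used. By (4.2) and (4.3), those above the diagonal converge uniformly, and

$$
|T_{ij}(x)|\le CK\sum_lz_l\,l^{i-j}\le CKd,\qquad i<j. \tag{4.4}
$$

**Lemma 4.1.** *We have $P(x,\lambda)=U(x)+R(x,\lambda)$, where $U$ is lower triangular with unit diagonal, and*

$$
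|R(x,\lambda)|_r\le CK\sum_{l\ge1}\frac{z_l}{r+l},\qquad\lambda\in G. \tag{4.5}
$$

*Proof.* Let $\lambda\in G$ and $\mu=\mu_{l,k}(\theta)$. We always have $|\lambda-\mu|\ge\varkappa l^{n-1}$. If $\max(r/l,l/r)$ exceeds a suitable constant, then $|\lambda-\mu|\ge c(r+l)^n$. Since $|X|_r\le\max(r/l,l/r)^{n-1}|X|_l$, in either case

$$
\frac{l\,|H_k(x,\mu)|_r}{|\lambda-\mu|}\le\frac{CK}{r+l}.
$$

Together with (4.3), this proves (4.5). The same bound shows that the tails of $R$ converge uniformly on bounded subsets of the plane.

The factors $\Phi_k$ and $\hat\Psi_k$ have no common pole. By Lemma 3.1, $\Phi_k\hat\Psi_k$ has residue $\beta_{l,k}H_k$ at $\lambda_{l,k}$, and $\Phi_{k+1}\hat\Psi_{k+1}$ has residue $-\hat\beta_{l,k}H_k$ at $\hat\lambda_{l,k}$. So $R$ is the sum of the principal parts of $P$, and $U=P-R$ is entire in $\lambda$.

We have $|U-I|_r\to0$ as $\lambda\to\infty$ in $G$, hence in the whole plane by the maximum principle. Thus $U_{ij}-\delta_{ij}=o(r^{i-j})=o(|\lambda|)$. By Liouville's theorem, $U_{ij}-\delta_{ij}$ is independent of $\lambda$, and it vanishes for $i\le j$. ∎

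**Lemma 4.2.** *Put $U_{i,0}:=T_{in}$ and $\hat p_{n-1}:=0$. Each of the following relations holds in the sense of distributions, provided that the entries of $T$ occurring in it converge in $L_2[0,1]$:*

$$
T_{ij}'=T_{i+1,j}-T_{i,j-1}+\hat p_{j-1}T_{in},\qquad i<j, \tag{4.6}
$$

$$
U_{i+1,j}=U_{ij}'+U_{i,j-1},\qquad 1\le j\le i<n, \tag{4.7}
$$

$$
p_{j-1}-\hat p_{j-1}=T_{1j}-U_{n,j-1}-U_{nj}'-\sum_{s=j}^{n-2}p_sU_{s+1,j},\qquad 1\le j<n. \tag{4.8}
$$

*Proof.* Both $P$ and $H_k$ solve $X'=AX-X\hat A$. The entries of this equation with $i<j$ do not contain the spectral parameter. Applying $\langle\cdot\rangle_{l,k}$ to them and summing gives (4.6).

Fix $\lambda\in G$. Let $R^N$ and $T^N$ be the partial sums over $l\le N$, and put $U^N=P-R^N$. Since $A(x,\mu)=A(x,\lambda)-(\lambda-\mu)E$, and likewise for $\hat A$, we get

$$
(U^N)'=AU^N-U^N\hat A+ET^N-T^NE .
$$

The $(i,j)$ entry of $ET^N-T^NE$ is $\delta_{in}T^N_{1j}-\delta_{j1}T^N_{in}$, and $U^N\to U$ uniformly in $x$. In the limit the terms with $\lambda$ cancel, because $EU=UE=E$. The rows $i<n$ give (4.7), and the last row gives (4.8). ∎

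Relation (4.7) involves no diagonal entry of $T$, so it always holds. Induction on $i$ then gives

$$
U_{ij}=\sum_{a=1}^{i-j}m_{ija}\,T_{an}^{(i-j-a)},\qquad i>j, \tag{4.9}
$$

with integers $m_{ija}$ that depend only on the indices.

## 5. Uniform bounds

In this section $\tau\in\mathbf U_\varkappa$ and $\hat\tau=\tilde\tau$.

**Lemma 5.1.** *For $\lambda\in G$,*

$$
|P(x,\lambda)-I|_r\le CK\eta(r),\qquad \eta(r):=\frac dr+\sum_{l\ge1}\frac{z_l}{r+l}.
$$

*Moreover, $\eta(r)\le2d$ and $\|\{\eta(l)\}_{l\ge1}\|_{l_2}\le CZ$.*

*Proof.* We claim that $\|T_{ij}\|_{C^m[0,1]}\le CKd$ whenever $j-i>m\ge0$. For $m=0$ this is (4.4). Suppose it holds for $m$, and let $j-i>m+1$. Then it applies to all three entries of $T$ on the right of (4.6), and $\tilde p_{j-1}\in W_2^{j-1}\subset C^m$. This gives the claim for $m+1$.

By (4.9), $|U_{ij}|\le CKd$ for $i>j\ge1$, so $|U-I|_r\le CKd/r$. Adding (4.5) gives the estimate for $P$. The bound $\eta\le2d$ is clear. The $l_2$ bound follows from Hilbert's inequality, which says that the matrix $[1/(s+l)]_{s,l\ge1}$ is bounded on $l_2$. ∎

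**Lemma 5.2.** *There is $\varepsilon\in(0,\varkappa]$ such that $K\le C$ for all $\tau\in\mathbf U_\varepsilon$.*

*Proof.* We have $H_k=P\tilde H_k$. By Lemma 5.1, $l|H_k|_l\le C|P|_r\le C_0(1+Kd)$ on $\partial O_{l,k}$. The maximum principle gives

$$
K\le C_0(1+Kd).
$$

Since $K$ is finite, $K\le2C_0$ as soon as $d\le1/(2C_0)$. ∎

## 6. Local stability

It remains to handle the diagonal of $T$. Only the fixed vector $\tilde\tau$ enters the next lemma.

**Lemma 6.1.** *For all $i$ and $k$, all points $\mu_l\in O_{l,k}$ and all finitely supported sequences $\{c_l\}$,*

$$
\Bigl\|\sum_lc_l\,l\,(\tilde H_k)_{ii}(\cdot,\mu_l)\Bigr\|_{L_2[0,1]}\le C\|\{c_l\}\|_{l_2}.
$$

*Proof.* Since $l|\tilde H_k|_l\le C$, it suffices to consider large $l$. Write $\mu_l=\rho^n$ with $\rho=\rho_l=\alpha l+O(1)$, where $\alpha^n=(-1)^{n-k}a_k^n$. Let $\tilde Y$ be the matrix of Proposition 3.2 at this $\rho$.

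The matrix $h=\tilde Y^{-1}\tilde H_k\tilde Y$ does not depend on $x$, and its trace is $\tilde\Psi_k\tilde\Phi_{k+1}=0$. We have

$$
D_\rho^{-1}\tilde H_kD_\rho=(V+O(l^{-1}))\,\mathcal Eh\mathcal E^{-1}\,(V+O(l^{-1}))^{-1}.
$$

The left side is $O(l^{-1})$, hence so is $\mathcal Eh\mathcal E^{-1}$. Since $(V^{-1})_{bi}=\omega_b^{1-i}/n$,

$$
l\,(\tilde H_k)_{ii}=\frac1n\sum_{a\ne b}\Bigl(\frac{\omega_a}{\omega_b}\Bigr)^{i-1}l\,h_{ab}\,e^{\rho_l(\omega_a-\omega_b)x}+O(l^{-1}),
$$

and each term is bounded uniformly in $l$ and $x$. The terms with $a=b$ are absent because $\operatorname{tr}h=0$. The remainder contributes at most $C\sum|c_l|/l\le C\|\{c_l\}\|_{l_2}$.

Treat each ordered pair of distinct roots of unity separately, replacing $x$ by $1-x$ if necessary. We are left with sums $\sum_lc_l'e^{(\sigma l+\zeta_l)x}$, where $\sigma\ne0$ is fixed, $\operatorname{Re}\sigma\le0$, $|\zeta_l|\le C$ and $|c_l'|\le C|c_l|$. Expanding $e^{\zeta_lx}$ in its power series reduces the estimate to the case $\zeta_l=0$.

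If $\operatorname{Re}\sigma=0$, the estimate follows from Parseval's identity on a period. If $\operatorname{Re}\sigma<0$, the scalar product of $e^{\sigma lx}$ and $e^{\sigma sx}$ is $O(1/(l+s))$, and Hilbert's inequality applies. ∎

*Proof of Theorem 2.6.* Take $\varepsilon$ from Lemma 5.2, and let $\tau,\hat\tau\in\mathbf U_\varepsilon$.

*Step 1: estimates in $L_2$.* We have

$$
H_k=(\Phi\tilde\Psi)\,\tilde H_k\,(\hat\Phi\tilde\Psi)^{-1}.
$$

Lemmas 5.1 and 5.2 apply to both $\Phi\tilde\Psi$ and $\hat\Phi\tilde\Psi$. The latter matrix is bounded in the norm $|\cdot|_r$ on $G$ and has determinant $1$, so its inverse obeys the same estimate. By the maximum principle,

$$
l\,|H_k-\tilde H_k|_l\le\eta_l\quad\text{on }\overline O_{l,k},\qquad\text{where }\|\{\eta_l\}\|_{l_2}\le C .
$$

In particular, $K\le C$ for the pair $\tau,\hat\tau$.

In the series for $T_{ii}$, write $H_k=\tilde H_k+(H_k-\tilde H_k)$ and use (4.3). The second part is at most $C\sum z_l\eta_l\le CZ$. The first has $L_2$ norm at most $CZ$, by Lemma 6.1 for each $\theta$ and Minkowski's inequality. The same estimates for blocks of terms prove convergence in $L_2$. Together with (4.4), this gives

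$$
\|T_{ij}\|_{L_2}\le CZ,\qquad i\le j. \tag{6.1}
$$

All the relations of Lemma 4.2 are now available.

*Step 2: estimates in Sobolev spaces.* In this step the constants may also depend on an upper bound for $\|\hat\tau\|$. Starting from (6.1) and using (4.6) as in Lemma 5.1, we get $\|T_{ij}\|_{W_2^m}\le CZ$ for $j-i\ge m$, by induction on $m$. Then (4.9) and the definition of $U_{i,0}$ give

$$
\|U_{ij}\|_{W_2^{n-i+j}}\le CZ,\qquad i>j\ge0 .
$$

Hence (4.8) implies

$$
\|p_{j-1}-\hat p_{j-1}\|_{W_2^{j-1}}\le CZ\Bigl(1+\sum_{s=j}^{n-2}\|p_s\|_{W_2^s}\Bigr).
$$

Apply this for $j=n-1,\dots,1$ in turn. Since $Z\le2\Omega$, the norms on the right are bounded by the preceding steps. We obtain $\|\tau-\hat\tau\|\le CZ$.

*Step 3.* Step 2 with $\hat\tau=\tilde\tau$ shows that $\|\tau\|\le\|\tilde\tau\|+C\Omega$ on $\mathbf U_\varepsilon$. So the constant of Step 2 can be chosen the same for all $\hat\tau\in\mathbf U_\varepsilon$. ∎

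## 7. Self-adjoint case

**Lemma 7.1.** *The set $\mathcal S^+_{\Omega,\delta}$ is compact in the metric $d$.*

*Proof.* Each coordinate is bounded on this set, so every sequence in it has a coordinatewise convergent subsequence. The limit satisfies (2.3)–(2.5), and it satisfies $Z(S,S^\circ)\le\Omega$ by Fatou's lemma. The convergence holds in $d$, because $\sum_{l>N}z_l/l\le2\Omega N^{-1/2}$ for any two elements of the set. ∎

*Proof of Theorem 2.5.* Suppose that there are pairs $S_u,\hat S_u\in\mathcal S^+_{\Omega,\delta}$, $u\ge1$, whose solutions satisfy

$$
\|\tau_{(u)}-\hat\tau_{(u)}\|>u\,Z(S_u,\hat S_u). \tag{7.1}
$$

By Lemma 7.1, we may assume that $S_u\to S$ and $\hat S_u\to\hat S$ in the metric $d$. By Proposition 2.4, both limits are spectral data. Apply Theorem 2.6 around each of them, with $2\Omega$ in place of $\Omega$.

If $S=\hat S$, that theorem contradicts (7.1) for large $u$. If $S\ne\hat S$, it shows that $\tau_{(u)}$ and $\hat\tau_{(u)}$ are bounded. At the same time $2Z(S_u,\hat S_u)\ge d(S_u,\hat S_u)\to d(S,\hat S)>0$, which again contradicts (7.1). ∎

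**Remark 7.2.** Self-adjointness entered only through Proposition 2.4. The same proof gives (2.6) on every set of spectral data of vectors in $\mathbf W_{simp}$ that is bounded with respect to $Z$ and closed under coordinatewise limits.

## Appendix A. Stability without the solvability theorem

Let $\mathbf V$ be the set of all $\tau\in\mathbf W_{simp}$ with spectral data in $\mathcal S^+_{\Omega,\delta}$. We prove (2.6) on $\mathbf V$ without Proposition 2.4.

The constants in (4.1) are the same for all $\tilde\tau\in\mathbf V$, so one $\varkappa$ serves for all of them. The discs that meet an annulus $t\le|\lambda|\le2t$ have total diameter $O(\varkappa t)$. After decreasing $\varkappa$, we may therefore assume that $G$ contains arbitrarily large circles $|\lambda|=t$.

Fix $\tilde\tau\in\mathbf V$, and use Sections 4 and 5 with $2\Omega$ in place of $\Omega$. The next lemma adapts the contour argument of [5, Section 5]; compare the vanishing lemma of [1].

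**Lemma A.1.** *Let $S\in\mathcal S^+_{\Omega,\delta}$, $d(S,\tilde S)\le\varkappa$ and $x\in[0,1]$. Let $f_k$, $1\le k\le n$, be analytic except for at most simple poles in $\Lambda_k$, with $\operatorname{Res}_{\lambda_{l,k}}f_k=\beta_{l,k}f_{k+1}(\lambda_{l,k})$. If*

$$
f_k(\lambda)=o\bigl(r^{1/2-k}e^{\rho\omega_kx}\bigr),\qquad\lambda\to\infty,\ \lambda\in G, \tag{A.1}
$$

*then all $f_k$ vanish.*

*Proof.* Let $q=\lfloor n/2\rfloor$. Then $\operatorname{Re}\rho\omega_k\le0$ for $k\le q$, and $\operatorname{Re}\rho\omega_k\ge0$ for $k>n-q$. By (A.1), an entire $f_k$ with $k\le q$ is zero.

Put $f_k^*(\lambda)=\overline{f_{n+1-k}((-1)^n\bar\lambda)}$. By (2.3), the poles of $f_{k+1}^*$ lie in $\Lambda_k$ and have residues $\beta_{l,k}f_k^*(\lambda_{l,k})$. On the circles $|\lambda|=t$ in $G$, the exponential factors cancel, and $f_kf_k^*=o(1/t)$. Set $s_0=0$ and

$$
s_k(t)=\sum_{l:\,|\lambda_{l,k}|<t}\beta_{l,k}\,(f_{k+1}f_k^*)(\lambda_{l,k}).
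$$

The residue theorem for $f_kf_k^*$ gives $s_k+s_{k-1}\to0$. Hence $s_k\to0$ for every $k$.

If $n=2q$, then $s_q=\sum\beta_{l,q}|f_{q+1}(\lambda_{l,q})|^2$. By (2.5) all its terms vanish, so $f_q$ is entire and hence zero.

If $n=2q+1$, the imaginary axis separates $\Lambda_q$ from $\Lambda_{q+1}$, and $f_{q+1}f_{q+1}^*=|f_{q+1}|^2$ on it. Integration around a half-disc gives

$$
\int_{-t}^t|f_{q+1}(\mathrm iy)|^2dy=\pm2\pi s_q(t)+o(1)\to0 .
$$

In both cases $f_{n-q}=0$. If $f_{k+1}=0$, then $f_k$ is entire, so $f_k=0$ for all $k\le n-q$.

Now let $k>n-q$ and $f_{k-1}=0$. Then $f_k$ vanishes on $\Lambda_{k-1}$. By (2.1), reversing the rows of $\tilde\Phi(1,\lambda)$ makes it triangular, so

$$
h(\lambda):=\tilde\Psi_{k,n+1-k}(1,\lambda)=1/\tilde\varphi_k^{(n-k)}(1,\lambda).
$$

By Lemma 3.1, $h$ has at most simple poles, all in $\tilde\Lambda_{k-1}$. It vanishes on $\tilde\Lambda_k$, since otherwise the nonzero residue of $\tilde\varphi_k$ would be an eigenfunction of $\tilde{\mathcal L}_{k-1}$. By Lemma 3.3, $h=O(r^{2k-n-1}e^{-\rho\omega_k})$ on $G$.

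Put $\Pi_j=\prod_l(\lambda-\lambda_{l,j})/(\lambda-\tilde\lambda_{l,j})$ and $\Pi_n=1$. These products and their reciprocals are bounded on $G$, because $d(S,\tilde S)<\infty$. The function $f_kh\,\Pi_k/\Pi_{k-1}$ is entire and tends to zero on $G$. Hence $f_k=0$. ∎

**Lemma A.2.** *For $\hat\tau=\tilde\tau$, the number $K$ is bounded on $\{\tau\in\mathbf V:d(S,\tilde S)\le\varkappa\}$.*

*Proof.* Define $K_i$ as in (4.2), keeping only the $i$-th row of $H_k$. Suppose that some $K_i$ is unbounded, and take the least such $i$. Choose a sequence of vectors $\tau$ along which $K_i\to\infty$ and, by Lemma 7.1, the data converge in $d$ to some $S\in\mathcal S^+_{\Omega,\delta}$.

By (4.9) and (4.6), the $i$-th row of $U$ is expressed through entries $T_{ab}$ with $a<b$ and $a<i$. It therefore stays bounded. The proof of (4.5) applies to each row separately, and $\sum_lz_l/(r+l)\le Zr^{-1/2}$. So

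$$
|P_{ij}|\le Cr^{i-j}\bigl(1+K_ir^{-1/2}\bigr)\quad\text{on }G. \tag{A.2}
$$

Since $H_k=P\tilde H_k$, it follows that the supremum defining $K_i$ is attained at bounded $l$. Along a subsequence, it is attained at one fixed pair $(l,k)$ and at points $x$ that converge.

At these points $x$, consider the rows $K_i^{-1}e_i^T\Phi=K_i^{-1}e_i^TP\tilde\Phi$. By (A.2) they are bounded on compact subsets of $G$. In each component of $\mathbb C\setminus G$, each entry has at most one pole, which is simple. After multiplication by the corresponding linear factor, the entry is bounded there by the maximum principle.

By Montel's theorem, a subsequence converges, locally uniformly off the poles, to a row $f$. This row satisfies the residue conditions of Lemma A.1 for $S$. It is nonzero because the supremum is attained at a fixed $(l,k)$.

Divide the $i$-th row of $P=U+R$ by $K_i$ and pass to the limit. The tails of the series are uniformly small, since $Z\le2\Omega$. With $x$ now the limit point, the row $g=f\tilde\Psi(x,\cdot)$ satisfies

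$$
g(\lambda)=\sum_J\Bigl\langle\frac{g(\mu)\tilde H_k(x,\mu)}{\lambda-\mu}\Bigr\rangle_{l,k},\qquad\lambda\in G,
$$

where $g\tilde H_k=f_{k+1}\tilde\Psi_k$ is analytic on $\overline O_{l,k}$.

Suppose that $g_j=O(r^{m-j})$ on $G$ for all $j$ and some real $m\in[1,n]$. Then $(g\tilde H_k)_j=O(l^{m-j-1})$ on $O_{l,k}$. Since $|m-j|\le n-1$ and $\{z_l\}\in l_2$, the proof of (4.5) gives

$$
g_j=O\Bigl(r^{m-j}\sum_l\frac{z_l}{r+l}\Bigr)=o\bigl(r^{m-j-1/2}\bigr).
$$

By (A.2) we may start with $m=i$ and descend to $m=1$ in steps of $1/2$. Thus $g_j=o(r^{1/2-j})$, and $f=g\tilde\Phi$ satisfies (A.1) by Lemma 3.3. Lemma A.1 gives $f=0$, a contradiction. ∎

With Lemma A.2 in place of Lemma 5.2, Section 6 proves (2.6) on every $d$-ball of radius $\varkappa$ in $\mathbf V$. By Lemma 7.1, finitely many balls of radius $\varkappa/2$ with centres in $\mathbf V$ cover $\mathbf V$. Hence $\mathbf V$ is bounded, and (2.6) holds with one constant for all pairs with $d\le\varkappa/2$. For the other pairs $Z>\varkappa/4$, and (2.6) follows from boundedness.
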